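\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A Viro--Zvonilov inequality without prime powers]{A Viro--Zvonilov inequality without prime powers\\ for flexible curves of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

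\begin{abstract}
We prove that a flexible curve of odd degree $m\geqslant3$ has at most $(m-3)^2/4$ non-empty ovals. This was known for prime powers $m$. In the other degrees it improves the known bounds even for algebraic curves, and it requires no assumption on how the curve meets a conic or a line. We build from the curve a closed $4$-orbifold with a dihedral flat connection, and we use a moduli space of flat $\SO(3)$ connections in place of Smith theory. We also obtain an extremal property, and a similar bound on the ellipsoid.
\end{abstract}

\maketitle

Each oval of a flexible curve $F\subset\CP^2$ of odd degree $m\geqslant3$ is the outer boundary of one component of $\RP^2\sm\RR F$. Sort the ovals by the sign of the Euler characteristic of that component, and call $\ell^+$, $\ell^0$, $\ell^-$ the three resulting counts. The non-empty ovals are then counted by $\ell^0+\ell^-$. If $h(m)$ is the largest prime power dividing $m$, the inequality of Viro and Zvonilov \cite{VZ} reads
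\[
\ell^0+\ell^-\leqslant\frac{(m-3)^2}{4}+\frac{m^2-h(m)^2}{4h(m)^2}.
\]
The first term is the positive index of inertia of an eigenspace in the homology of the $m$-fold cover of $\CP^2$ branched over $F$. Every non-empty oval gives a class of non-negative square in this eigenspace. The classes counted by $\ell^0$ have square zero, so the intersection form says nothing about their independence. Viro and Zvonilov control it with Smith theory, which only applies to covers of prime power order. This is the origin of the second term, which can be as large as $m^{2-o(1)}$.

An auxiliary curve makes the second term linear in $m$. Saint-Criq \cite{SC} obtained the bound $(m-1)^2/4$ for \emph{$Q$-flexible} curves, those which meet a real conic $Q$ without real points transversally in exactly $2m$ points. Zvonilov \cite{Z79} obtained $(m-1)(m-3)/4$ for algebraic curves, and his argument covers flexible curves subject to a similar condition with respect to a real line. We show that both the second term and the auxiliary curve can be dropped. In the statement, a \emph{region} is a component of $\RP^2\sm\RR F$, and $\iota$ is the index defined in Section~\ref{sec:prelim}.

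\begin{maintheorem}
Every flexible curve $F$ of odd degree $m\geqslant3$ satisfies
\[
\ell^0+\ell^-\leqslant\frac{(m-3)^2}{4}.
\]
If $F$ has an oval and attains this bound, then $F$ is of type I, and $m$ divides $\iota(B)$ for every region $B$ with $\chi(B)\neq0$.
\end{maintheorem}

For $m=p^k$ the inequality is that of \cite{VZ}, where the extremal property is obtained modulo $p$. For algebraic curves of degree $m\geqslant7$, our extremal property lowers the bound to $(m-1)(m-5)/4$.

That flat $\SO(3)$ connections can remove a prime power hypothesis from a signature bound is an idea of Fintushel and Stern \cite{FS85,FS87}, Mati\'c \cite{Ma} and Ruberman \cite{Ru}, who applied it to Casson--Gordon invariants. Our reducible connection has holonomy in $\mathrm O(2)$ rather than $\SO(2)$. Such reducibles, and the device of cutting a moduli space down by a real line bundle, were used by Fr\o yshov \cite{Fr}. The main work here is to produce from $F$ a closed orbifold to which these ideas apply, and in which every region with $\chi\leqslant0$, annuli included, shifts the index of the relevant elliptic operator by one.

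Section~\ref{sec:prelim} recalls flexible curves and twisted signatures, and proves the gauge-theoretic statement we need. The orbifold is constructed in Section~\ref{sec:orbifold}, and the theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:ellipsoid} treats the ellipsoid. Section~\ref{sec:further} deals with algebraic curves and compares the bounds.

\section{Preliminaries}\label{sec:prelim}

All manifolds and embeddings are smooth. We write $c$ for the complex conjugation of $\CP^2$, and also for its extensions to the spaces built below.

\subsection*{Flexible curves}

We use Viro's notion \cite{Vi}, in the form given in \cite{SC}.

\begin{definition}\label{def:flexible}
A \emph{flexible curve} of degree $m$ is a closed, connected, oriented, $c$-invariant surface $F\subset\CP^2$ of genus $g=(m-1)(m-2)/2$ in the class $m[\CP^1]$, such that $T_yF=T_y\RR F\oplus i\,T_y\RR F$ at each point $y$ of $\RR F=F\cap\RP^2$.
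\end{definition}

Let $m$ be odd. The following facts are classical; see \cite{Vi}. The involution $c$ reverses the orientation of $F$. The set $\RR F$ consists of a one-sided circle $J$ and of $\ell\geqslant0$ ovals. Either $F\sm\RR F$ has two components $F_\pm$ exchanged by $c$ (\emph{type I}), or it is connected (\emph{type II}). There are $\ell+1$ regions, all planar. If $\ell\geqslant1$, the region adjacent to $J$ is not a disc, so
\begin{equation}\label{eq:regions}
\#\{\text{regions }B\mid\chi(B)\leqslant0\}=\ell^0+\ell^-+1.
\end{equation}

Set $\Omega=\CP^2\sm(F\cup\RP^2)$. The space $\CP^2\sm\RP^2$ deformation retracts onto the conic $Q=\{z_0^2+z_1^2+z_2^2=0\}$, and is thus simply connected. Hence $\pi_1(\Omega)$ is generated by meridians of $F$, which we always orient positively. We write $\nu_B$ for a meridian of a region $B$, with either orientation.

Suppose that $F$ is of type I, and let $\mu_\pm\in H_1(\Omega)$ be the meridians of $F_\pm$. A non-real line meets $\RP^2$ transversally in a single point. If this point lies in a region $B$, the line has intersection numbers $a_\pm$ with $F_\pm$, and
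\begin{equation}\label{eq:line}
a_++a_-=m,\qquad a_+\mu_++a_-\mu_-=\pm\nu_B\ \text{ in }H_1(\Omega).
\end{equation}
The \emph{index} of $B$ is the odd number $\iota(B)=|a_+-a_-|$. It is well defined, since any two such lines are connected through such lines, possibly after conjugating one of them.

\subsection*{Twisted signatures}

Let $M$ be a compact oriented $4$-orbifold, and let $\psi$ be a unitary character of finite order of its orbifold fundamental group. The twisted cohomology $H^*(M;\psi)$ is an eigenspace in the complex cohomology of the associated cyclic cover. Write $b_i$, $b^+$, $\chi$ and $\sigma$ for its Betti numbers, positive index, Euler characteristic and signature, and put
\[
\Delta(M;\psi)=\tfrac12\bigl(\chi(M;\psi)+\sigma(M;\psi)\bigr).
\]
If $M$ is closed and connected and $\psi\neq1$, Poincar\'e duality gives $\Delta(M;\psi)=b^+(M;\psi)-b_1(M;\psi)$.

By Novikov additivity, $\Delta$ is additive under gluing along whole boundary components. It does not change when a $\psi$-acyclic piece is attached along a $\psi$-acyclic part of the boundary, because the inclusion is then an isometric isomorphism on twisted homology. A torus, a solid torus, a lens space and the orbifold cone on a lens space are all acyclic for any non-trivial character.

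The next formula holds for every $m$, prime power or not.

\begin{theorem}[{\cite{Ro}; \cite[Lemma 2.1]{CG}}]\label{thm:rokhlin}
Let $X$ be a closed, oriented, simply connected $4$-manifold, and let $Z$ be the exterior of a closed, connected, oriented surface $F\subset X$ whose class is divisible by $m$. If $\psi$ sends the meridian to $e^{2\pi ia/m}$ with $0<a<m$, then
\[
\sigma(Z;\psi)=\sigma(X)-\frac{2a(m-a)}{m^2}\,F\cdot F.
\]
\end{theorem}

\subsection*{Flat connections on orbifolds}

We begin with a variant of the fact, found in Conner and Floyd \cite{CF}, that an involution of a closed manifold of positive dimension cannot have exactly one fixed point.

\begin{lemma}\label{lem:CF}
Let $N$ be a manifold with an involution, $U$ a vector space with a linear involution, both finite-dimensional, and $\varphi:N\to U$ a smooth equivariant map. Assume that $\varphi^{-1}(0)$ is compact and contains exactly one fixed point $y$, and that $d\varphi_y$ is an isomorphism between the invariant subspaces of $T_yN$ and $U$. Then $\dim N\leqslant\dim U$.
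\end{lemma}

\begin{proof}
Suppose that $n=\dim N-\dim U>0$. Take coordinates $(y^+,y^-)$ centered at $y$ in which the involution is $(y^+,-y^-)$. Add to $\varphi$ a linear function of $y^-$ with values in the anti-invariant part of $U$, multiplied by an invariant bump function. Since $n>0$, we can make $d\varphi_y$ surjective in this way, and $\varphi$ is unchanged on the fixed set. The zeros at which $\varphi$ is not a submersion now form a compact set on which the involution is free. Transversality in the quotient gives an equivariant perturbation, compactly supported away from the fixed set, after which $0$ is a regular value.

The zero set is now a closed $n$-manifold with exactly one fixed point. Remove an invariant ball around it and divide by the involution. The result is a compact manifold with boundary $\RP^{n-1}$, over which the class $w$ of the double cover $\bS^{n-1}\to\RP^{n-1}$ extends. This contradicts $\langle w^{n-1},[\RP^{n-1}]\rangle\neq0$.
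\end{proof}

Let $V$ be a closed, connected, oriented $4$-orbifold with isolated singular points whose links are lens spaces, and let $\pi$ be the fundamental group of its smooth part. Fix two singular points $x,x'$ with link $\RP^3$, and a path $\delta$ joining them through the base point. The generators of the two local groups, transported along $\delta$, give elements $t,t'\in\pi$.

Let $\rho:\pi\to\mathrm O(2)$ be a representation with finite non-abelian image that sends $t$ and $t'$ to reflections in perpendicular lines. Put $\lambda=\det\rho$, so that $\lambda\oplus\rho$ takes values in $\SO(3)$. We call $\rho':\pi\to\SO(3)$ \emph{admissible} if its restriction to each local group is conjugate to that of $\lambda\oplus\rho$, and if the half-turns $\rho'(t)$ and $\rho'(t')$ have perpendicular axes.

\begin{proposition}\label{prop:gauge}
Assume the following.
\begin{enumerate}
\item[(a)] $H^2(V;\lambda)=0$, and $H^1(V;\lambda)$ is spanned by one class, whose period on $tt'$ is non-zero.
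\item[(b)] Every admissible representation with non-trivial centralizer is conjugate to $\lambda\oplus\rho$.
\end{enumerate}
Then $b_1(V;\rho)\leqslant b^+(V;\rho)$.
\end{proposition}

\begin{proof}
We use Hodge theory, the slice theorem and the ellipticity of the anti-self-duality equation \cite[Chapter 4]{DK}, all of which hold on such orbifolds \cite{FS85}. Fix an orbifold metric. Let $E$ be the orbifold bundle with flat connection $A_0$ defined by $\lambda\oplus\rho$, and identify $\mathfrak{so}(E)$ with $E$. Let $\mathcal A$ be the space of $L^2_3$ connections on $E$, and $\mathcal G$ the group of all $L^2_4$ automorphisms of $E$ as an $\SO(3)$ bundle.

\emph{The involution.} The stabilizer of a connection is the centralizer of its holonomy. For $A_0$ it is $\{1,\tau\}$, where $\tau$ acts by $+1$ on $\lambda$ and by $-1$ on $\rho$. The local groups act on $E_x$ and $E_{x'}$ by half-turns; choose unit vectors $v,v'$ on their axes. Every $u\in\mathcal G$ commutes with these half-turns, so $uv=\epsilon(u)v$ and $uv'=\epsilon'(u)v'$ for two homomorphisms $\epsilon,\epsilon':\mathcal G\to\{\pm1\}$. Both $v$ and $v'$ lie in the summand $\rho$, hence $\epsilon(\tau)=\epsilon'(\tau)=-1$.

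Let $\mathcal G_0=\ker\epsilon$, and let $\mathcal A'\subset\mathcal A$ be the open set on which $\mathcal G_0$ acts freely. Then $\mathcal B=\mathcal A'/\mathcal G_0$ is a Hausdorff Hilbert manifold, on which $\tau$ induces an involution.

\emph{The equations.} Write $\Phi_A$ for the curvature of $A$ and $P_A$ for its parallel transport along $\delta$. The function $f(A)=\langle P_Av,v'\rangle$ is smooth, and $f(uA)=\epsilon(u)\epsilon'(u)f(A)$. Thus
\[
s(A)=\bigl(\Phi_A^+,f(A)\bigr)\in L^2_2(\Lambda^+\otimes E)\oplus\RR
\]
is $\mathcal G$-equivariant, and defines a $\tau$-equivariant section of a Hilbert bundle $\mathcal E\to\mathcal B$.

By Chern--Weil theory, $\|\Phi_A^+\|^2-\|\Phi_A^-\|^2$ does not depend on $A$, and it vanishes at $A_0$. So $\Phi_A^+=0$ forces $A$ to be flat, and the solutions of $s(A)=0$ are the flat connections on $E$ with admissible holonomy. By (b), a solution with non-trivial stabilizer lies in $\mathcal GA_0=\mathcal G_0A_0$. Therefore all solutions belong to $\mathcal A'$, and $[A_0]$ is the only fixed point of $\tau$ in the zero set $\mathcal M\subset\mathcal B$. Flat connections modulo gauge form a compact space, so $\mathcal M$ is compact.

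\emph{The linearization.} The section $s$ is Fredholm along $\mathcal M$, of index $n=\operatorname{ind}(d_A^*\oplus d_A^+)-1$, and this number does not depend on $A$. At $A_0$ its derivative is $a\mapsto(d^+a,df(a))$ on $\ker d^*$. It splits into a $\tau$-invariant and a $\tau$-anti-invariant part, and the summand $\RR$ of the target is invariant.

The invariant part involves the forms with values in $\lambda$. By (a), $d^+$ is onto there, and its kernel is spanned by a harmonic form $a$ with period $\kappa\neq0$ on $tt'$. For $r\in\RR$, the connection $A_0+ra$ is flat and preserves the splitting of $E$. Its holonomy along $tt'$ is a half-turn composed with a rotation of angle $\pm r\kappa$ about the same axis. The angle of a product of two reflections is twice the angle between their axes, so $|f(A_0+ra)|=|\sin(r\kappa/2)|$ and $df(a)\neq0$. The invariant part is therefore an isomorphism. The anti-invariant part is $d^+$ on coclosed forms with values in $\rho$, whence
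\[
n=b_1(V;\rho)-b^+(V;\rho).
\]

\emph{Reduction to finite dimensions.} Since $\mathcal M$ is compact, finitely many smooth sections of $\mathcal E$ span the cokernel of $ds$ at every point of $\mathcal M$. Let $U$ be the vector space spanned by them and their images under $\tau$. Near $\mathcal M\times\{0\}$, the set
\[
\{(b,\eta)\in\mathcal B\times U\mid s(b)+\eta(b)=0\}
\]
is a manifold $N$ of dimension $n+\dim U$ with an involution. The projection $\varphi:N\to U$ is equivariant and has zero set $\mathcal M$. The kernel and cokernel of its derivative at $([A_0],0)$ are equivariantly isomorphic to those of $ds$ at $[A_0]$, so they have no invariant part. Lemma~\ref{lem:CF} gives $n\leqslant0$.
\end{proof}

\section{The orbifold of an odd degree flexible curve}\label{sec:orbifold}

Let $F$ be a flexible curve of odd degree $m\geqslant3$ with at least one oval. Fix an empty oval $o$. Let $D$ be the disc region inside $o$, and $B^*$ the region on its other side.

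Let $Z$ be the complement of a thin open tubular neighborhood of $F$ for the Fubini--Study metric. Then $\chi(Z)=2g+1$, and $H_1(Z)=\ZZ/m$ is generated by the meridian $\mu$. The boundary $\partial Z$ is a principal circle bundle over $F$ with Euler number $\pm m^2$. The involution $c$ acts on it antilinearly, so $c_*\mu=-\mu$.

We will attach to $Z$ several copies of the block $R=\BB^2\times\bS^1\times[-1,1]$, where $\BB^2,\bS^1\subset\CC$. It carries two orientation-preserving involutions
\[
c_\pm(w,z,u)=(\pm w,\bar z,-u).
\]
The fixed set of $c_+$ is the pair of discs $\BB^2\times\{\pm1\}\times\{0\}$, and that of $c_-$ is the pair of points $(0,\pm1,0)$. We also use the quotient $R'$ of $R$ by the free involution $(w,z,u)\mapsto(-w,-z,u)$. It is again the product of a solid torus with $[-1,1]$. The involution induced by $c_+$ on $R'$ fixes one disc and one isolated point, the image of $(0,\pm i,0)$. Corners are always smoothed equivariantly.

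\subsection*{Adding a cross-cap}

Choose a small disc in $F\sm\RR F$ around a point $p$. Attach a copy $R_0$ of $(R,c_-)$ to $Z$ along its two faces $u=\pm1$. The face $u=1$ is glued to the part of $\partial Z$ over this disc by an isomorphism of principal circle bundles, and the face $u=-1$ is glued near $c(p)$ as equivariance dictates. The result $Z_0$ is oriented, and $c$ extends to it.

The boundary $\partial Z_0$ is a principal circle bundle, still with Euler number $\pm m^2$, over an oriented surface $F'$ obtained from $F$ by adding a tube. The quotient $F'/c$ is the connected sum of $F/c$ and $\RP^2$. It is therefore non-orientable, whatever the type of $F$.

Let $x'$ be the fixed point $(0,1,0)$ of $R_0$. Choose a path $\delta$ from an interior point of $D\cap Z$ to $x'$, which meets the fixed set only at its ends and passes from $Z$ to $R_0$ once, through the face $u=1$. The loop $\xi=\delta\cdot c(\delta)^{-1}$ runs once through $R_0$. Hence
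\begin{equation}\label{eq:H1}
H_1(Z_0)=(\ZZ/m)\mu\oplus\ZZ\xi,\qquad c_*=-\mathrm{id}.
\end{equation}

\subsection*{Cutting the curve into two spheres}

The surface $F'/c$ has Euler characteristic $-g$ and $\ell+1$ boundary circles. So it contains $k=g+1-\ell$ disjoint one-sided circles whose complement is connected and planar. Their preimages $\gamma_1,\dots,\gamma_k$ are circles in $F'$ on which $c$ acts freely. Let $\mathcal K$ be the family formed by the $\gamma_j$ and the components of $\RR F$. It cuts $F'$ into two planar surfaces exchanged by $c$.

Over an invariant collar of $K\in\mathcal K$, the bundle $\partial Z_0$ is equivariantly isomorphic to the face $\{|w|=1\}$ of the following block, the fibers being the $z$-circles:
\[
R_K=(R,c_+)\ \text{ if $K$ is an oval},\qquad R_J=(R',c_+),\qquad R_{\gamma_j}=(R,c_-).
\]
Indeed, over a real component the fixed points of $c$ are the unit normals to $K$ in $\RP^2$. They form two sections over an oval, and one connected double section over $J$. Over $\gamma_j$ there is an invariant section, because the action on $\gamma_j$ is free and the fibers are connected.

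Let $Z_1$ be obtained from $Z_0$ by attaching all the $R_K$ along these faces.

\begin{lemma}\label{lem:Z1}
The manifold $Z_1$ has the following properties.
\begin{enumerate}
\item[(i)] Its boundary consists of two lens spaces $L_\pm$, exchanged by $c$.
\item[(ii)] The inclusion induces an isomorphism $H_1(Z_0)\cong H_1(Z_1)$.
\item[(iii)] The fixed set of $c$ consists of isolated points and of one sphere $S_B$ for each region $B$. Moreover, $\chi(Z_1)-\chi(\Fix\,c)=-6$.
\item[(iv)] $S_B\cdot S_B=-\chi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each of the two boundary components is a circle bundle over a planar surface, filled in with faces $u=\pm1$ of the blocks. The fibration extends over these solid tori, with one exceptional fiber coming from $R_J$. Thus $L_\pm$ is Seifert fibered over the sphere with at most one exceptional fiber, and it is a lens space provided that its Euler number is non-zero.

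Choose a connection on $\partial Z_0$ equal to $d\arg z$ over the collars. It extends flatly over the solid tori. Integrating its curvature shows that the Euler numbers of $L_+$ and $L_-$ add up to $\pm m^2$. They are equal, since $c:L_+\to L_-$ preserves the orientation and maps fibers to fibers.

(ii) Attaching $R_K$ kills the class of the circle $\partial\BB^2\times\{1\}\times\{0\}$. This oriented circle is preserved by $c$. By \eqref{eq:H1} its class has order at most two, and so it is zero because $m$ is odd.

(iii) The fixed set in $Z$ is the union of the planar surfaces $B\cap Z$, and the fixed discs of the blocks cap off all their boundary circles. There are two isolated fixed points in $R_0$, two in each $R_{\gamma_j}$ and one in $R_J$. The blocks and their attaching regions have Euler characteristic zero, so
\[
\chi(Z_1)-\chi(\Fix\,c)=(2g+1)-2(\ell+1)-(2k+3)=-6.
\]

(iv) This is Arnold's computation \cite{Ar}. The direction of the $z$-circles is a nowhere zero normal field on the capping discs. By Definition~\ref{def:flexible}, the normal plane of $F$ at a real point is a complex line. So along $\partial(B\cap Z)$ this field is, up to sign on each disc, $i$ times the outward normal of $B\cap Z$. Extend the outward normal to a generic tangent field on $B\cap Z$, whose indices add up to $\chi(B)$. Multiplication by $i$ turns it into a normal field with the same zeros. Their signs are reversed, because a basis $(e_1,e_2,ie_1,ie_2)$ is negative for the complex orientation.
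\end{proof}

When $B^*$ is an annulus, we allow an optional modification. Near a point of $S_{B^*}$, choose oriented complex coordinates in which $c=\mathrm{diag}(1,-1)$, and blow this point up. The involution extends, the square of $S_{B^*}$ drops from $0$ to $-1$, and one isolated fixed point appears. Statements (i)--(iii) remain true. We keep the name $Z_1$, and \emph{everything up to Proposition~\ref{prop:reducibles} holds with or without the blow-up}.

\subsection*{Closing up}

Remove from $Z_1$ an open invariant tubular neighborhood of $\Fix\,c$. An isolated fixed point leaves a boundary sphere, with the antipodal involution. A sphere $S_B$ leaves a circle bundle $\Sigma_B$ over $\bS^2$, on which $c$ is the half-turn of the fibers. Whenever $S_B\cdot S_B=0$, fill $\Sigma_B=\bS^2\times\bS^1$ with $\BB^3\times\bS^1$, and extend $c$ by the half-turn of $\bS^1$.

We obtain a compact oriented manifold $Y$ with a free involution, and $\chi(Y)=-6$ by Lemma~\ref{lem:Z1}(iii). All the boundary components of $Y$ and of $Y/c$ are lens spaces or spheres.

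\begin{definition}
The orbifolds $\hat V$ and $V=\hat V/c$ are obtained from $Y$ and $Y/c$ by attaching a cone to each boundary component.
\end{definition}

Since $S_D\cdot S_D=-1$, we have $\Sigma_D/c=\RP^3$; let $x\in V$ be the vertex of its cone. The point $x'$ also has link $\RP^3$ in $V$, and $\delta$ gives a path from $x$ to $x'$. This defines $t,t'\in\pi=\pi_1(Y/c)$, with the base point taken on $\Sigma_D$. Up to direction, $tt'$ lifts to the loop $\xi$ pushed off the fixed set, and we write $\xi=tt'\in\pi_1(Y)$. The space $Z\sm\RP^2$ is a deformation retract of $\Omega$, so there is a natural map $\pi_1(\Omega)\to\pi_1(Y)$.

\begin{lemma}\label{lem:pi1}
The group $\pi_1(Y)$ is generated by $\xi$ and the image of $\pi_1(\Omega)$. A meridian at $p$ and a meridian at $c(p)$, both taken in $\pi_1(\Omega)$, are conjugate by $\xi$. The group $H_1(Y)$ is generated by $\mu$, which has finite order, and by $\xi$, which has infinite order. The involution acts on it by $-\mathrm{id}$.
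\end{lemma}

\begin{proof}
The first two statements hold in $Z_0\sm\Fix\,c$ by van Kampen's theorem. A loop in $Z_1\sm\Fix\,c$ can be pushed off the annuli $\{w=0\}$ of the blocks $R_K$, and off the exceptional sphere if there is one. It can then be pushed radially in $w$ into $Z_0\sm\Fix\,c$. Gluing in $\BB^3\times\bS^1$ does not change the fundamental group. So the two statements hold in $Y$.

It follows that all meridians of $F$ have the same class $\mu$ in $H_1(Y)$, and that $c_*\mu=-\mu$. The conic $Q$ gives the relation $2m\mu=0$. Finally, $t\xi t^{-1}=\xi^{-1}$, and $\xi$ has infinite order because it does in $H_1(Z_1)$.
\end{proof}

\section{Proving the inequality}\label{sec:proof}

\subsection*{The dihedral representation}

Let $\zeta=e^{2\pi ia/m}$ with $a=(m-1)/2$. This is a primitive $m$-th root of unity. By \eqref{eq:H1} and Lemma~\ref{lem:Z1}(ii), there is a character $\psi$ of $H_1(Z_1)$ with
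\[
\psi(\mu)=\zeta,\qquad\psi(\xi)=-1.
\]
It is trivial near each component of $\Fix\,c$, since these are simply connected. It thus induces a character of $\pi_1(Y)$, still called $\psi$, which is trivial on the pieces $\BB^3\times\bS^1$ and on all the boundary components except $L_\pm$.

We have $\pi=\pi_1(Y)\rtimes\langle t\rangle$, and conjugation by $t$ inverts $\psi$. Therefore $\psi$, seen as a map to $\SO(2)$, extends to $\rho:\pi\to\mathrm O(2)$ with $\rho(t)$ a reflection. The image is finite and non-abelian, and $\rho(t')=-\rho(t)$ is the reflection in the perpendicular line. We are in the setting of Proposition~\ref{prop:gauge}, and $\lambda=\det\rho$ is the character of the double cover $\hat V\to V$.

\begin{proposition}\label{prop:a}
Hypothesis \textup{(a)} of Proposition~\ref{prop:gauge} holds.
\end{proposition}

\begin{proof}
The space $H^*(V;\lambda)$ is the anti-invariant part of $H^*(\hat V;\RR)$. It vanishes in degrees $0$ and $4$. By Lemma~\ref{lem:pi1}, it is spanned in degree $1$ by one class, which is non-zero on $\xi=tt'$. By duality it has dimension one in degree $3$.

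If $Y$ has $q$ boundary components, then $Y/c$ has $q-1$. Hence
\[
b_2(V;\lambda)-2=\chi(\hat V)-\chi(V)=(-6+q)-(-3+q-1)=-2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:index}
Let $r$ be the number of spheres $S_B\subset Z_1$ with $S_B\cdot S_B\geqslant0$. Then
\[
b^+(V;\rho)-b_1(V;\rho)=\frac{(m-3)^2}{4}-r.
\]
\end{proposition}

\begin{proof}
The representation $\rho\otimes\CC$ is induced from $\psi$, so the left-hand side equals $\Delta(\hat V;\psi)$. Theorem~\ref{thm:rokhlin} gives $\sigma(Z;\psi)=1-(m^2-1)/2$, and $\chi(Z;\psi)=\chi(Z)=2g+1$. Thus
\[
\Delta(Z;\psi)=g+1-\frac{m^2-1}{4}=\frac{(m-3)^2}{4}.
\]
Each block, each component of an attaching region, and each of $L_\pm$ contains a meridian of $F$. They are therefore $\psi$-acyclic, and so are the cones on $L_\pm$. A blow-up does not change $\chi+\sigma$. So $\Delta$ has the same value on $Z_1$ with $L_\pm$ coned off.

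To reach $\hat V$, it remains to replace the neighborhood of each sphere $S_B$, where $\psi$ is trivial. This neighborhood has $\Delta=\frac32$, $1$ or $\frac12$ according to whether $S_B\cdot S_B$ is positive, zero or negative. In the first and third cases it is replaced by a cone, for which $\Delta=\frac12$. In the second it is replaced by $\BB^3\times\bS^1$, for which $\Delta=0$. Hence $\Delta$ drops by one for each sphere of non-negative square, and is unaffected by the others.
\end{proof}

\begin{proposition}\label{prop:reducibles}
Suppose that hypothesis \textup{(b)} of Proposition~\ref{prop:gauge} fails. Then $F$ is of type I, and $H_1(\Omega)$ has a character $\psi'$ such that
\[
\psi'(\mu_+)=\zeta,\qquad\psi'(\mu_-)=\zeta^{-1},\qquad\psi'(\nu_B)=1\ \text{ whenever }S_B\cdot S_B\neq0.
\]
\end{proposition}

\begin{proof}
Let $\rho'$ be admissible with non-trivial centralizer. The local group of the cone on $L_+$ contains a meridian $\mu$, so after a conjugation $\rho'(\mu)=(\lambda\oplus\rho)(\mu)$. This is a rotation of odd order $m\geqslant3$. A non-trivial element of the centralizer of $\rho'$ must be a rotation about the same axis, so the whole image of $\rho'$ preserves that axis. In other words, $\rho'$ takes values in $\mathrm O(2)\subset\SO(3)$. By Lemma~\ref{lem:pi1} all meridians of $F$ are conjugate in $\pi$. They are therefore sent to $\zeta^{\pm1}\in\SO(2)$, and $\rho'$ restricts to a character $\psi'$ of $\pi_1(\Omega)$.

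Assume first that $\rho'(\xi)\in\SO(2)$. As a product of half-turns about perpendicular axes, $\rho'(\xi)$ is a half-turn. By Lemma~\ref{lem:pi1}, the restriction of $\rho'$ to $\pi_1(Y)$ is then a character, and it agrees with $\psi$ on the generators $\mu$ and $\xi$ of $H_1(Y)$. Since $t$ inverts this character, $\rho'(t)\notin\SO(2)$. All reflections are conjugate under $\SO(2)$, so $\rho'$ is conjugate to $\lambda\oplus\rho$.

If (b) fails, we may thus take $\rho'(\xi)\notin\SO(2)$. Conjugation by this element inverts $\SO(2)$. By Lemma~\ref{lem:pi1}, $\psi'$ takes inverse values on the meridians at $p$ and at $c(p)$. As $\zeta\neq\zeta^{-1}$, these points lie in different components of $F\sm\RR F$, and $F$ is of type I. Replacing $\psi'$ by its inverse if needed, we get $\psi'(\mu_\pm)=\zeta^{\pm1}$.

Finally, if $S_B\cdot S_B\neq0$, then $\nu_B$ lies in the local group of the cone on $\Sigma_B/c$. Since $\rho(\nu_B)=1$, admissibility gives $\psi'(\nu_B)=1$.
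\end{proof}

\subsection*{The inequality and its extremal case}

\begin{theorem}\label{thm:main}
Every flexible curve $F$ of odd degree $m\geqslant3$ satisfies
\[
\ell^0+\ell^-\leqslant\frac{(m-3)^2}{4}.
\]
If $F$ has an oval and attains this bound, then $F$ is of type I, and $m$ divides $\iota(B)$ for every region $B$ with $\chi(B)\neq0$.
\end{theorem}

\begin{proof}
We may assume that $F$ has an oval. Construct $V$, using the blow-up if $B^*$ is an annulus. Then both $S_D$ and $S_{B^*}$ have non-zero square. Moreover $r\geqslant\ell^0+\ell^-$, by \eqref{eq:regions} and Lemma~\ref{lem:Z1}(iv).

We claim that (b) holds. If not, take $\psi'$ as in Proposition~\ref{prop:reducibles}. Consider a small $3$-ball centered on the oval $o$ and transverse to it. Its boundary meets $F_+$ and $F_-$ once each, with opposite signs, and it meets $D$ and $B^*$ once each. Hence
\[
\mu_+-\mu_-=\pm\nu_D\pm\nu_{B^*}\quad\text{in }H_1(\Omega).
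\]
Applying $\psi'$ gives $\zeta^2=1$, which is false. This proves the claim, and Propositions~\ref{prop:gauge}, \ref{prop:a} and~\ref{prop:index} yield
\[
\ell^0+\ell^-\leqslant r\leqslant\frac{(m-3)^2}{4}.
\]

Suppose now that the bound is attained, and construct $V$ without the blow-up. Then $r=(m-3)^2/4+1$, so the conclusion of Proposition~\ref{prop:gauge} is false and (b) must fail. By Proposition~\ref{prop:reducibles}, $F$ is of type I. If $\chi(B)\neq0$, applying $\psi'$ to \eqref{eq:line} gives $\zeta^{a_+-a_-}=1$, so $m$ divides $\iota(B)$.
\end{proof}

\section{Curves on an ellipsoid}\label{sec:ellipsoid}

Let $X=\CP^1\times\CP^1$ with the involution $c(y_1,y_2)=(\bar y_2,\bar y_1)$, whose fixed set $\RR X$ is a sphere. A flexible curve of bidegree $(m,m)$ is defined as in Definition~\ref{def:flexible}, with homology class $(m,m)$ and genus $g=(m-1)^2$. Let $n(F)$ be the number of components of $\RR X\sm\RR F$ with $\chi\leqslant0$.

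For odd $m$, Saint-Criq \cite{SC} proved $n(F)\leqslant(m^2+1)/2$ under the analogue of $Q$-flexibility. Zvonilov \cite{Z22} gave a bound with a correction term depending on $h(m)$, for curves whose complement has abelian fundamental group.

\begin{theorem}
Let $F$ be a flexible curve of bidegree $(m,m)$ on the ellipsoid, with $m\geqslant3$ odd. Then
\[
n(F)\leqslant\frac{m^2-4m+7}{2},
\]
and the inequality is strict if $F$ is of type II.
\end{theorem}

\begin{proof}
We may assume that $\RR F$ has $\ell\geqslant1$ components. All of them are two-sided, so the block $R'$ is not needed. There are $\ell+1$ regions, all planar, and we choose for $D$ one which is a disc. We check the other properties of $\CP^2$ that were used.

The space $X\sm\RR X$ is a plane bundle over $\CP^1$, hence simply connected. It contains the graph of $y\mapsto-1/y$, which has intersection number $2m$ with $F$ and replaces $Q$. We still have $H_1(Z)=\ZZ/m$, and $F\cdot F=2m^2$ is non-zero.

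Now $\chi(Z)=2g+2$ and $k=g+2-\ell$, and there are $2k+2$ isolated fixed points. So again
\[
\chi(Z_1)-\chi(\Fix\,c)=(2g+2)-2(\ell+1)-(2k+2)=-6.
\]
Lemmas~\ref{lem:Z1} and~\ref{lem:pi1} and Propositions~\ref{prop:a} and~\ref{prop:reducibles} therefore hold with the same proofs. In Proposition~\ref{prop:index}, the constant $(m-3)^2/4$ becomes
\[
\Delta(Z;\psi)=g+1-\frac{m^2-1}{2}=\frac{m^2-4m+5}{2}.
\]
As in the proof of Theorem~\ref{thm:main}, hypothesis (b) holds after at most one blow-up, which gives $n(F)-1\leqslant\Delta(Z;\psi)$. In type II it holds without the blow-up, and $n(F)\leqslant\Delta(Z;\psi)$.
\end{proof}

For $m=3$, the bound is attained by a small perturbation of three parallel plane sections.

\section{Further comments}\label{sec:further}

\subsection*{Algebraic curves}

Positivity of intersections rules out the extremal case in all but the lowest degrees.

\begin{corollary}
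A non-singular real plane algebraic curve of odd degree $m\geqslant7$ has at most $(m-1)(m-5)/4$ non-empty ovals.
\end{corollary}

\begin{proof}
Since $(m-1)(m-5)/4=(m-3)^2/4-1$, we must exclude equality in Theorem~\ref{thm:main}. Suppose it holds, and take a point $y$ inside an empty oval. For a non-real line through $y$, the numbers $a_\pm$ are non-negative, their sum is $m$, and their difference is an odd multiple of $m$. So every such line misses one of $F_\pm$.

A real line through $y$ containing a non-real point of $F$ would meet both halves, and so would all nearby lines. Hence the projection $F\to\CP^1$ from $y$ has only real points over $\RP^1$. Such a map has no real critical point, so each component of $\RR F$ covers $\RP^1$. A real line through $y$ then meets $J$, and meets each oval at least twice. This gives $2\ell+1\leqslant m$, so
\[
\ell^0+\ell^-\leqslant\ell-1\leqslant\frac{m-3}{2}<\frac{(m-3)^2}{4},
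\]
a contradiction.
\end{proof}

For prime $m$, this also follows from the extremal property in \cite{VZ}.

\subsection*{Comparing the bounds}

Here are the four bounds on $\ell^0+\ell^-$ in some degrees that are not prime powers.
\[
\begin{array}{r|cccc}
m&\text{Theorem~\ref{thm:main}}&\text{Viro--Zvonilov}&\text{Zvonilov (line)}&\text{Saint-Criq (conic)}\\\hline
15&36&38&42&49\\
45&441&447&462&484\\
105&2601&2657&2652&2704\\
1155&331776&334532&332352&332929
\end{array}
\]
Our bound is smaller than Saint-Criq's by $m-2$, and smaller than Zvonilov's by $(m-3)/2$. It is smaller than that of Viro and Zvonilov exactly when $m$ is not a prime power.

The bound $(m-3)^2/4$ is attained by the cubic with an oval and by the quintic with two nested ovals. We do not know whether a flexible curve attains it in any degree $m\geqslant7$, and we do not determine the exact maximum of $\ell^0+\ell^-$ in those degrees. Curves with many non-empty ovals are constructed by Orevkov \cite{Or}.

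\end{document}
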